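\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\begin{document}

\title{The Sign and Strength of Valence Annihilation\\
in $\pi\pi$ and $K\pi$ Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sign of the valence $q\bar q$ annihilation amplitude in S-wave $\pi\pi$ scattering, and bound its strength, without a fit and without an expansion in the quark mass. The setting is the relativistic quark potential model at leading order in $1/N_c$, with arbitrary nonnegative color-Coulomb and transverse kernels. For degenerate quarks we prove that the complete threshold annihilation amplitude is an explicit sum of squares built from the pion wavefunction, plus scalar resonance terms which are attractive whenever the resonances lie above threshold. At every quark mass, therefore, either there is a scalar meson at or below $2m_\pi$, or $a_0^{I=2}\le0$ and $2a_0^{I=0}+a_0^{I=2}\ge3\chi^3m_\pi/8\pi f_\pi^2$. Here $\chi$ is a moment of the pion wavefunction that lies between 0 and 1. In the chiral limit $\chi\to1$ and the bound is saturated. The corresponding bound holds for $I=1/2$ $K\pi$ scattering in the flavor-symmetric limit. For unequal quark masses we obtain the $K\pi$ amplitude with no free annihilation parameter, but do not prove its sign.
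\end{abstract}

\subsection*{1. Introduction}

Two quark-line processes govern the low-energy force between light mesons. The mesons may interchange constituents, or a quark in one may annihilate an antiquark in the other. Barnes and Swanson \cite{BS} showed that Born-order interchange describes $I=2$ $\pi\pi$ scattering well. Li, Guidry, Barnes and Swanson \cite{LGBS} added annihilation and treated the $I=0,1$ $\pi\pi$ and $I=1/2$ $K\pi$ channels. Annihilation through a massless gluon came out repulsive. They argued that confinement should reverse this sign, multiplied the diagram by a factor $f$, and fitted $f\approx-2.6$. Later Born-order calculations evaluate annihilation numerically for a chosen transition potential \cite{SXW}.

Chiral symmetry settles the question to lowest order in the quark mass. Bicudo {\it et al.} \cite{six,Bicudo} proved that chirally invariant quark models reproduce Weinberg's scattering lengths \cite{Weinberg}, provided that complete $s$- and $t$-channel ladders are added to the quark box. The cancellation involved is delicate: in the example of \cite{six} the ladders remove about $95\%$ of the box. Beyond lowest order there are calculations with particular kernels \cite{six,NJL,CM} and a momentum expansion for massless quarks \cite{LB}. The annihilation contraction has also been computed to one loop in partially quenched chiral perturbation theory, in terms of fitted constants \cite{AGMS}.

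Results valid at all quark masses are scarcer. Inequalities of Weingarten's type \cite{Weingarten} have been applied to channels without valence annihilation \cite{GPS,Detmold}. At large $N_c$, dispersion relations constrain the difference of the annihilation and interchange amplitudes. Their common subtraction constant is not constrained by positivity, as Bocchia and Guerrieri note in their bootstrap of massive pions \cite{BG}. We know of no earlier argument that fixes the sign of annihilation for a general interaction away from the chiral limit.

In this paper we give such an argument for instantaneous quark models. Let $R$ and $C$ be the invariant threshold amplitudes for annihilation and interchange, with a positive amplitude meaning attraction. For degenerate quarks of any mass, and for any nonnegative kernels, we prove that
\begin{equation}\label{main}
C\le0,\qquad R\ \ge\ \chi^3\,\frac{m_\pi^2}{f_\pi^2}\ \ge\ 0
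\qquad\text{if }M_S>2m_\pi .
\end{equation}
Here $M_S$ is the lowest scalar mass and $\chi$ is defined in (\ref{chi}). The sign of $C$ is what the QCD inequalities lead one to expect. The new result is the bound on $R$, which follows from the exact formula (\ref{exact}).

Section 2 contains the derivation for $\pi\pi$, and section 3 treats $K\pi$. Section 4 compares the bound with the fit of \cite{LGBS} and with later determinations. Section 5 lists what remains open.

\subsection*{2. Detailed Results for the $\pi\pi$ Threshold Amplitudes}

At leading order in the number of colors $N$ there is a single quark loop, and the isospin decomposition is \cite{AGMS}
\begin{equation}\label{iso}
32\pi m_\pi\,a_0^{I=0}=6R-C,\qquad 32\pi m_\pi\,a_0^{I=2}=2C .
\end{equation}
We first construct the vacuum, the pion and the four-meson amplitude. We then consider interchange, nonresonant annihilation and the scalar resonances in turn.

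\vskip .5cm\noindent 1) {\it Hamiltonian and vacuum}\vskip .3cm

We use the chirally invariant potential model \cite{Orsay,KNR}
\begin{align}\label{H}
H={}&\int\psi^\dagger(-i\vec\alpha\cdot\vec\nabla+\beta M)\psi\nonumber\\
&+\frac1{2C_F}\iint\Big[V(\vec r-\vec r\,')\rho^a(\vec r)\rho^a(\vec r\,')
-U_{ij}(\vec r-\vec r\,')j^a_i(\vec r)j^a_j(\vec r\,')\Big].
\end{align}
Here $\rho^a=\psi^\dagger T^a\psi$, $j_i^a=\psi^\dagger\alpha_iT^a\psi$, $C_F=(N^2-1)/2N$, and $M$ is a positive diagonal mass matrix. In momentum space $U_{ij}=U(q)(\delta_{ij}-\hat q_i\hat q_j)$. The kernel $V$ contains the Coulomb and confining forces, and $U$ contains the hyperfine force. Both also annihilate pairs, so annihilation has no independent strength.

We require only that $V(q)$ and $U(q)$ be nonnegative and independent of $N$. As regulators we take them bounded, and cut off quark momenta at $\Lambda$. Linear confinement, for example, is $V\propto(q^2+q_0^2)^{-2}$ with $q_0$ small. No regulator appears in (\ref{main}), so it survives any limit in which its terms converge.

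We take one standard fact from the literature. At large $N$ the color-singlet bilinears become classical, and the leading meson amplitudes are the tree amplitudes of the classical system \cite{Yaffe}. For (\ref{H}) that system is time-dependent Hartree--Fock theory for the projector $P$ onto occupied quark states. Its four-meson trees are the box and ladder diagrams of \cite{six}.

At threshold every meson line has zero momentum and spin, so $P$ may be taken invariant under translations and rotations. It is then diagonal in helicity. We label the states by $p=\pm|\vec k|$, where the sign is the helicity, and write
$\av F=\int_{-\Lambda}^{\Lambda}F\,p^2dp/2\pi^2$. A prime denotes evaluation at a second momentum $p'$. Each $P_p$ is a matrix in flavor and in a two-dimensional chirality space, where $\gamma_5=\sigma_3$ and $\beta=\sigma_1$. This is Anderson's pseudospin description \cite{Anderson}. By Wick's theorem the energy density per color is, up to a constant,
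\begin{equation}\label{e}
e=\av{\tr\big[(p\gamma_5+M\beta)P-\tfrac12P\cJ P\big]},\qquad
\cJ P=JP-\gamma_5(KP)\gamma_5 .
\end{equation}
The integral operators $J$ and $K$ have as kernels the angular averages of
$V|h^\dagger h'|^2$ and $U_{ij}(h^\dagger\sigma_ih')(h'^\dagger\sigma_jh)$, where $h,h'$ are helicity spinors. These kernels are nonnegative, symmetric and invariant under $(p,p')\to(-p,-p')$. No other property of the interaction will be used.

For a flavor of mass $m$, put $P^0=(1-n)/2$ with $n=c\beta+s\gamma_5$, and minimize (\ref{e}) over $c^2+s^2\le1$. A minimum exists because $J$ and $K$ are compact. We may take $c\ge0$, since $c\to|c|$ cannot raise $e$. At the minimum $n$ is the unit vector along the mean field, so
\begin{equation}\label{gap}
2Ec=2m+(J+K)c,\qquad 2Es=2p+(J-K)s,\qquad c^2+s^2=1 ,
\end{equation}
with $E>0$. These are the gap equations. They show that $c$ is bounded away from zero.

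Now let $P=P^0+\delta$, and regard $n$ and $E$ as diagonal in flavor. We split any matrix into a diagonal part (superscript $d$) which commutes with $n$ and an off-diagonal part (superscript $o$) which anticommutes with $n$. The condition $P^2=P$ reads
\begin{equation}\label{con}
\delta^{d}=n\,\delta^2 .
\end{equation}
Let $\mu$ be a diagonal matrix of flavor chemical potentials. From (\ref{gap}), (\ref{con}) and $\tr\delta_p=0$, the change in $e-\av{\tr\mu P}$ is exactly
\begin{equation}\label{Om}
\Omega=\av{\tr\big[(E-\mu n)\delta^2-\tfrac12\delta\cJ\delta\big]} .
\end{equation}
Trading the linear term for $\delta^2$ in this way is familiar from Hartree--Fock studies of the QED vacuum \cite{BBHS}.

For degenerate flavors define $L=2E-\cJ$ and $\epsilon=\beta\gamma_5$. On the coefficients of $\beta$ and $\epsilon$, $L$ acts as $L_\beta=2E-J-K$. On those of $\gamma_5$ and $1$ it acts as $L_5=2E-J+K$. The first gap equation is $L_\beta c=2m$. Using it to eliminate $E$ gives the usual ground-state representation
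\begin{align}\label{gs}
\av{cF\,L_{\beta,5}\,cG}={}&\av{2mc\,FG}+\tfrac12\av{\av{cc'J\,(F-F')(G-G')}}\nonumber\\
&+\tfrac12\av{\av{cc'K\,(F\mp F')(G\mp G')}},
\end{align}
with the upper sign for $L_\beta$. Hence $L>0$, and (\ref{Om}) at $\mu=0$ shows that $P^0$ is the unique minimum. It is therefore invariant under parity, $P_p\to\beta P_{-p}\beta$. Thus $c$ is even in $p$ and $s$ is odd.

\vskip .5cm\noindent 2) {\it the pion}\vskip .3cm

Let $n_\perp=c\gamma_5-s\beta$. A meson of flavor $1\bar2$ is an off-diagonal block $\delta_{12}=d$, $\delta_{21}=d^T$. For degenerate flavors $d=xn_\perp+y\epsilon$, with real functions $x(p)$ and $y(p)$, and
\begin{equation}\label{dd}
d^2=x^2-y^2,\quad dd^T=x^2+y^2+2xy\,n,\quad d^Td=x^2+y^2-2xy\,n .
\end{equation}
The quadratic part of (\ref{Om}) is $2Q_{\mu_1-\mu_2}(x,y)$, where
\begin{equation}\label{Q}
Q_\nu(x,y)=\av{xL_xx}+\av{yL_\beta y}-2\nu\av{xy},\qquad L_x=cL_5c+sL_\beta s .
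\end{equation}
Even functions $x,y$ describe pseudoscalars and odd functions describe scalars. The lowest mass $\omega=m_\pi$ is the largest $\nu$ for which $Q_\nu\ge0$. We assume that it belongs to a nondegenerate bound state, the pion. Likewise $M_S$ is the largest $\nu$ for which $Q_\nu\ge0$ on odd functions.

The pion obeys the Salpeter equations $L_xx=\omega y$ and $L_\beta y=\omega x$. In matrix form they read
\begin{equation}\label{sal}
Ld=\omega(y\,n_\perp+x\epsilon)-g\,n ,
\end{equation}
where $g(p)$ is defined by $(\cJ d)^d=g\,n$.

We need one positivity property of the wavefunction. Let $\hat\cJ$ be $\cJ$ with the sign of $K$ reversed, and let $\Pi=y+xn$. Comparing components gives
\begin{equation}\label{QPi}
Q_\nu(x,y)=\tfrac12\av{\tr\big[(2E-\nu n)\Pi^2-\Pi\hat\cJ\Pi\big]} .
\end{equation}
Hermitian matrices satisfy $|\tr AB|\le\tr|A||B|$, as one sees by splitting each into positive and negative parts. Since the kernels are nonnegative,
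\begin{equation}\label{abs}
\av{\tr A\cJ A}\ \text{ and }\ \av{\tr A\hat\cJ A}\quad\text{are at most}\quad\av{\tr|A|\hat\cJ|A|} .
\end{equation}
Replacing $\Pi$ by $|\Pi|$ therefore cannot raise $Q_\omega$. The pion may thus be chosen with
\begin{equation}\label{PF}
y\ge|x| .
\end{equation}
In particular $x$ and $y$ are even, and $g$ is odd.

A wave $\delta_{12}=a\,d$ carries a meson density $N\av{\tr\delta_{11}}=4N\av{xy}a^2$ and an axial charge density $2N\av{cx}a$. The square of the latter is $f_\pi^2\omega$ times the former, in the convention $f_\pi\approx92$ MeV. Combining this with $L_\beta c=2m$, we have
\begin{equation}\label{fpi}
f_\pi^2=\frac{N\av{cx}^2}{\omega\av{xy}},\qquad 2m\av y=\omega\av{cx}.
\end{equation}
As the model is not boost invariant, we stress that $f_\pi$ is defined by the time component of the axial current.

\vskip .5cm\noindent 3) {\it the four-meson amplitude}\vskip .3cm

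We allow unequal masses until equation (\ref{amp}). Annihilation is isolated by scattering $1\bar2$ on $2\bar3$. We take a first-order perturbation $\delta_1$ with blocks $a\,d_a$ in position $12$ and $b\,d_b$ in position $23$, together with their transposes. The choice $\mu_1-\mu_2=\omega_a$, $\mu_2-\mu_3=\omega_b$ makes both waves static. Interchange is isolated in the same way, with the second meson in position $32$.

Expand $\delta=\delta_1+\delta_2+\delta_3+\cdots$ in powers of $a$ and $b$. Write (\ref{Om}) as $\frac12\av{\tr\delta\mathcal L\delta}$, with $\mathcal L\delta=\{E-\mu n,\delta\}-\cJ\delta$. The Salpeter equations say that $(\mathcal L\delta_1)^o=0$, so
\[
\mathcal L\delta_1=-n\Gamma,\qquad\Gamma=n(\cJ\delta_1)^d .
\]
The constraint (\ref{con}) gives $\delta_2^d=n\delta_1^2$ and $\delta_3^d=n\{\delta_1,\delta_2\}$. The quadratic term of $\Omega$ vanishes on shell, and the cubic term $-\av{\tr\Gamma\delta_1^2}$ vanishes by flavor. The quartic term is
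\begin{equation}\label{O4}
\Omega_4=\av{\tr\big[\tfrac12\delta_2\mathcal L\delta_2-\Gamma\{\delta_1,\delta_2\}\big]} .
\end{equation}
The only unknown is $\delta_2^o$, which represents the exchanged mesons. The tree graphs are summed by making $\Omega_4$ stationary in it.

A dilute mixture with densities $\rho_a,\rho_b$ and threshold amplitude $\mathcal A$ has interaction energy density $-\mathcal A\rho_a\rho_b/4\omega_a\omega_b$. Here $\rho_a=N\kappa_aa^2$, with $\kappa_a=\av{\tr n\,d_ad_a^T}$, and similarly for $\rho_b$. Hence
\begin{equation}\label{amp}
\mathcal A=-\frac{4\omega_a\omega_b}{N\kappa_a\kappa_b}\times
\big(\text{coefficient of $a^2b^2$ in the stationary }\Omega_4\big).
\end{equation}

We now return to equal masses, with $\mu={\rm diag}(\omega,0,-\omega)$, $\Gamma_{12}=ag$ and $\Gamma_{23}=bg$. By (\ref{dd}) the blocks of $\delta_2$ are
\begin{gather*}
\delta_{13}=ab\,D,\qquad \delta_{22}=(a^2+b^2)Z+(b^2-a^2)\,2xy,\\
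\delta_{11}=a^2(Z+2xy),\qquad\delta_{33}=b^2(Z-2xy),
\end{gather*}
where
\begin{equation}\label{DZ}
D=(x^2-y^2)n+\xi n_\perp+\eta\epsilon,\qquad Z=(x^2+y^2)n+\zeta n_\perp .
\end{equation}
The functions $\xi,\eta$ describe $s$-channel exchange and $\zeta$ describes $t$-channel exchange. A single $\zeta$ suffices because it obeys the same equation in each diagonal flavor block. Define
\begin{align}
F_s&=\tfrac12\av{\tr D^TLD}-4\omega\av{\xi\eta}-4\av{g(x\xi+y\eta)},\label{Fs}\\
F_t&=\tfrac12\av{\tr ZLZ}-4\av{gx\zeta},\qquad F_0=4\av{xy\,L_5\,xy}.\label{Ft}
\end{align}
The blocks $13$ and $31$ together contribute $2a^2b^2F_s$ to (\ref{O4}). The block $22$ contributes $(a^2+b^2)^2F_t+(a^2-b^2)^2F_0$. The blocks $11$ and $33$ contribute only to $a^4$ and $b^4$. Since $\kappa=4\av{xy}$, equation (\ref{amp}) gives
\begin{equation}\label{RT}
R=-\frac{\omega^2}{2N\av{xy}^2}\;T,\qquad T=F_s+F_t-F_0 ,
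\end{equation}
where $T$ is taken at its stationary point in $\xi,\eta,\zeta$.

\vskip .5cm\noindent 4) {\it quark interchange}\vskip .3cm

For equal masses the interchange configuration is a flavor rotation of a single wave of amplitude $\sqrt{a^2+b^2}$. So $C$ is a negative multiple of the $a^4$ coefficient of $\Omega$ for two flavors. A common shift of the chemical potentials has no effect, and we may take $\mu={\rm diag}(\omega/2,-\omega/2)$.

By (\ref{con}), $\delta^2$ commutes with $n$, and so does $|\delta|$. The flavor blocks of $|\delta|$ therefore have the form $y_{ij}+x_{ij}n$. Equations (\ref{Om}), (\ref{abs}) and (\ref{QPi}) give
\begin{equation}
\Omega\ \ge\ \av{\tr\big[(E-\mu n)|\delta|^2-\tfrac12|\delta|\hat\cJ|\delta|\big]}
=\sum_{i,j}Q_{\mu_i+\mu_j}(x_{ij},y_{ij}),
\end{equation}
where $Q$ is summed over real and imaginary parts. Each term is nonnegative because $|\mu_i+\mu_j|\le\omega$. Thus $\Omega\ge0$ for every state. Its leading term is quartic, so $C\le0$.

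\vskip .5cm\noindent 5) {\it nonresonant annihilation}\vskip .3cm

The terms of $T$ have both signs, and they cancel in the chiral limit. The central step is to evaluate $T$ at a particular point, which in general is not the stationary one:
\begin{equation}\label{trial}
\xi_0=-\zeta_0=\frac sc\,(x^2+y^2),\qquad\eta_0=\frac sc\,2xy .
\end{equation}
We call this value $T_0$ and show that $-T_0$ is a sum of squares.

Introduce $\phi=y/c$ and $w=sx/c$, so that $d=c(x\gamma_5-w\beta+\phi\epsilon)$. Inserting (\ref{trial}) in (\ref{DZ}) gives
\begin{equation}\label{D0}
\begin{gathered}
D_0=c\big[(x^2-w^2-\phi^2)\beta+2xw\,\gamma_5+2\phi w\,\epsilon\big],\\
Z_0=c(\phi^2+x^2+w^2)\beta,\qquad xy=c\,\phi x .
\end{gathered}
\end{equation}
The polynomials on which $L_\beta$ acts are even in $x$, and those on which $L_5$ acts are odd in $x$. One notation therefore covers both signs in (\ref{gs}). Put $z=(\phi,x,w)$ and $\bar z=(\phi,-x,w)$. For a function $\Phi$ of two such points define the positive functional
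\begin{equation}\label{I}
\cI[\Phi]=\av{2mc\,\Phi(z,0)}+\tfrac12\av{\av{cc'\big[J\,\Phi(z,z')+K\,\Phi(z,\bar z')\big]}} .
\end{equation}
Let $\Delta F$ be the difference of a polynomial $F$ between the two points. We write $(F,G)=\cI[\Delta F\,\Delta G]$ and $\|F\|^2=(F,F)$. For polynomials vanishing at $z=0$, equation (\ref{gs}) says that $(F,G)$ equals $\av{cFL_\beta\,cG}$ if both are even in $x$, and $\av{cFL_5\,cG}$ if both are odd.

The $\epsilon$, $\gamma_5$ and $\beta$ components of (\ref{sal}) are
\begin{equation}\label{comp}
L_\beta(c\phi)=\omega x,\qquad L_5(cx)=\omega cy-sg,\qquad L_\beta(cw)=\omega sy+cg .
\end{equation}
For any polynomial $F$ that is even in $x$ they imply
\begin{gather}
\omega\av{xyF}=(\phi,\phi F)=(x,xF)+(w,wF),\label{id1}\\
(w,w\phi^2)=\omega\av{xy\,s^2\phi^2}+\av{gy^2w}.\label{id2}
\end{gather}

In $T_0$ the terms $gx\xi_0$ and $gx\zeta_0$ cancel. By (\ref{id2}), the other terms that do not contain $L$ are
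\begin{align}
-4\av{gy\eta_0}-4\omega\av{\xi_0\eta_0}
&=-8\av{gy^2w}-8\omega\av{xy(s^2\phi^2+w^2)}\nonumber\\
&=-8(w,w\phi^2)-8\omega\av{xy\,w^2}.
\end{align}
Split $2w^2$ as $(w^2+\phi^2-x^2)+(w^2-\phi^2+x^2)$. We use the first form of (\ref{id1}) for the first piece and the second form for the second piece. Adding the terms obtained from (\ref{D0}), we find
\begin{align}\label{T0}
T_0={}&2\|x^2\|^2+2\|\phi^2+w^2\|^2+4\|xw\|^2+4\|\phi w\|^2-4\|\phi x\|^2\nonumber\\
&-4\big(\phi,\phi[\phi^2-x^2+w^2]\big)-4\big(x,x[x^2-\phi^2+w^2]\big)\nonumber\\
&-4\big(w,w[\phi^2+x^2+w^2]\big).
\end{align}

For any two real variables $u,v$ one has the two-point identity
\begin{equation}\label{two}
\Delta u\,\Delta(uv^2)+\Delta v\,\Delta(vu^2)
=[\Delta(uv)]^2+\tfrac12\Delta(u^2)\Delta(v^2)+\tfrac12(\Delta u\,\Delta v)^2 .
\end{equation}
For $u=v$ it reads $4\Delta u\,\Delta(u^3)=3[\Delta(u^2)]^2+(\Delta u)^4$. We apply it in (\ref{T0}) to each of the three variables and each of the three pairs. The terms $\|xw\|^2$, $\|\phi w\|^2$ and $\|\phi x\|^2$ cancel, leaving
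\begin{align*}
-T_0={}&\|\phi^2\|^2+\|x^2\|^2+\|w^2\|^2-2(\phi^2,x^2)-2(\phi^2,w^2)+2(x^2,w^2)\\
&+\cI\big[(\Delta\phi)^4+(\Delta x)^4+(\Delta w)^4\big]\\
&+2\,\cI\big[(\Delta\phi\Delta w)^2+(\Delta x\Delta w)^2-(\Delta\phi\Delta x)^2\big].
\end{align*}
Thus $T_0=-\cB$, where
\begin{equation}\label{B}
\cB=\cI\Big[\big\{\Delta(\phi^2-x^2-w^2)\big\}^2
+\big\{(\Delta\phi)^2-(\Delta x)^2+(\Delta w)^2\big\}^2
+4(\Delta x\,\Delta w)^2\Big] .
\end{equation}
This is nonnegative for every kernel and every quark mass. We call it the nonresonant annihilation term. Besides the one-gluon annihilation graph, it contains the Pauli and backward-going graphs and the part of the scalar ladders described by (\ref{trial}). This division into nonresonant and resonant terms is a convention, and the total $R$ does not depend on it.

\vskip .5cm\noindent 6) {\it scalar resonances and the lower bound}\vskip .3cm

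Write $\xi=\xi_0+\tilde\xi$, and similarly for $\eta$ and $\zeta$. Since $T$ is quadratic in these functions,
\begin{equation}\label{shift}
T=-\cB+2\av{\lambda_1\tilde\xi+\lambda_2\tilde\eta+\lambda_3\tilde\zeta}
+Q_{2\omega}(\tilde\xi,\tilde\eta)+Q_0(\tilde\zeta,0),
\end{equation}
where
\begin{gather*}
\lambda_1=\tfrac12\tr(n_\perp LD_0)-2\omega\eta_0-2gx,\qquad
\lambda_2=L_\beta\eta_0-2\omega\xi_0-2gy,\\
\lambda_3=\tfrac12\tr(n_\perp LZ_0)-2gx .
\end{gather*}
All three sources are odd in $p$, so only scalar mesons are exchanged. If $M_S>2\omega$, both quadratic forms in (\ref{shift}) are positive definite on odd functions. The stationary point is then a minimum over odd functions, and
\begin{equation}\label{TB}
T\le-\cB .
\end{equation}

The remainder can be displayed explicitly. Let $(x_k,y_k)$ be the scalar solutions of the Salpeter equations, with masses $M_k$ and $2\av{x_ky_l}=\delta_{kl}$. Expanding $(\tilde\xi,\tilde\eta)$ in the vectors $(x_k,\pm y_k)$ diagonalizes $Q_\nu$, with eigenvalues $M_k\mp\nu$. Completing the squares in (\ref{shift}) gives
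\begin{equation}\label{exact}
R=\frac{m_\pi^2}{2N\av{xy}^2}\bigg\{\cB+\sum_k\bigg[
\frac{A_{k+}^2}{M_k-2m_\pi}+\frac{A_{k-}^2}{M_k+2m_\pi}+\frac{2A_{k0}^2}{M_k}\bigg]\bigg\},
\end{equation}
with $A_{k\pm}=\av{\lambda_1x_k\pm\lambda_2y_k}$ and $A_{k0}=\av{\lambda_3x_k}$. The sum includes any continuum. This formula holds whenever $2m_\pi$ is not in the scalar spectrum. It shows that annihilation can be repulsive only through a scalar meson below threshold.

To bound the strength, we keep only the first term of (\ref{I}) in (\ref{B}). Let $W=\phi^2-x^2$. By (\ref{PF}) we have $0\le s^2\phi^2\le W\le\phi^2$. Then
\begin{equation}
\cB\ge\av{2mc\big[(W-w^2)^2+(W+w^2)^2\big]}\ge2\av{2mc\,W^2}.
\end{equation}
Define
\begin{equation}\label{chi}
\chi=\frac{\av{2mc\,W}}{\omega\av{xy}}
=\frac{2m}{m_\pi}\,\frac{\av{y^2/c-c\,x^2}}{\av{xy}} .
\end{equation}
Since $\omega\av{xy}=\|\phi\|^2\ge\av{2mc\,\phi^2}$, we have $0\le\chi\le1$. Moreover $\chi>0$ unless $sy$ vanishes identically. H\"older's inequality and (\ref{fpi}) give
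\[
\av{2mc\,W^2}\ \ge\ \frac{\av{2mc\,W}^3}{\av{2mc\sqrt W}^2}
\ \ge\ \frac{\av{2mc\,W}^3}{\av{2my}^2}=\chi^3\,\frac{\omega\av{xy}^3}{\av{cx}^2}.
\]
With (\ref{TB}) and (\ref{RT}) this yields $R\ge\chi^3\omega^3\av{xy}/N\av{cx}^2=\chi^3m_\pi^2/f_\pi^2$, which completes the proof of (\ref{main}). In terms of scattering lengths,
\begin{equation}\label{bound}
a_0^{I=0}\ \ge\ a_0^{I=0}+\tfrac12a_0^{I=2}\ \ge\ \chi^3\,\frac{3m_\pi}{16\pi f_\pi^2}
\qquad(M_S>2m_\pi).
\end{equation}

The wavefunction can be eliminated altogether if its forward component $x+y$ is everywhere at least as large in magnitude as its backward component $x-y$, that is, if $x\ge0$. In that case $\av{cx^2}\le\av{xy}$. The Schwarz inequality gives $\av{y^2/c}\ge\av y^2/\av c$, and the condensate at the cutoff $\Lambda$ is $\av{\bar qq}=-N\av c$. Using (\ref{fpi}) we obtain
\begin{equation}\label{gmor}
\chi\ \ge\ \frac{f_\pi^2m_\pi^2}{2m|\av{\bar qq}|}-\frac{2m}{m_\pi}\qquad(x\ge0).
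\end{equation}
The first term is the Gell-Mann--Oakes--Renner ratio.

The chiral limit provides a check. Suppose that at $m=0$ the function $c$ stays positive and only the pion becomes massless. Then $m=O(\omega^2)$ and, with a suitable normalization, $\phi=1+O(\omega^2)$, while $x$, $w$ and $g$ are $O(\omega)$. It follows that $\chi=1-O(\omega^2)$ and $\cB=2\omega\av{xy}+O(\omega^4)$. The relation $L(c\beta)=2m\beta$ makes $\lambda_1$ and $\lambda_3$ of order $\omega^2$. The last equation of (\ref{comp}) cancels the $O(\omega)$ part of $\lambda_2$. The resonance sum in (\ref{exact}) is therefore smaller than $\cB$ by a factor $O(m_\pi^2)$, and $R\to m_\pi^2/f_\pi^2$, in agreement with \cite{six,Bicudo,Weinberg}. The numerical coefficient in (\ref{main}) is thus the best possible.

\subsection*{3. $I=1/2$ $K\pi$ Threshold Amplitudes}

The channel $K^+\pi^-$ involves only annihilation, and $K^+\pi^+$ involves only interchange. Hence
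\begin{equation}
8\pi(m_K+m_\pi)\,a_0^{I=1/2}=\tfrac12(3R-C),\qquad 8\pi(m_K+m_\pi)\,a_0^{I=3/2}=C .
\end{equation}
For $m_s=m$ the results of section 2 apply unchanged. At any common quark mass with $M_S>2m_\pi$,
\begin{equation}
a_0^{I=1/2}\ \ge\ a_0^{I=1/2}+\tfrac12a_0^{I=3/2}\ \ge\ \chi^3\,\frac{3m_\pi}{32\pi f_\pi^2}.
\end{equation}

For $m_s\ne m$, equations (\ref{O4}) and (\ref{amp}) still determine both amplitudes from the kernels that bind the mesons. Let flavor 1 be strange, let $a=K$ and $b=\pi$, and take $\mu={\rm diag}(m_K,0,-m_\pi)$. Write $\Gamma_{12}=a\Gamma_K$, $\Gamma_{23}=b\Gamma_\pi$, $\delta_{13}=abD$ and $\delta_{22}=a^2Z_K+b^2Z_\pi$. Collecting the $a^2b^2$ terms gives
\begin{align}\label{Kpi}
R=-\frac{4m_Km_\pi}{N\kappa_K\kappa_\pi}\Big\langle\tr\big[
&D^T(E_1-m_Kn_1)D+D(E_3+m_\pi n_3)D^T\nonumber\\
&-D^T\cJ D-2D^T(\Gamma_Kd_\pi+d_K\Gamma_\pi)\nonumber\\
&+Z_KLZ_\pi-2Z_\pi\Gamma_K^Td_K-2Z_Kd_\pi\Gamma_\pi^T\big]\Big\rangle ,
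\end{align}
where $L$ is the light-quark operator. The diagonal parts are
\[
D^d=n_1d_Kd_\pi,\qquad Z_K^d=n_2d_K^Td_K,\qquad Z_\pi^d=n_2d_\pi d_\pi^T .
\]
The off-diagonal parts solve the linear equations that make (\ref{Kpi}) stationary. No parameter corresponding to $f$ appears.

Our sign argument does not extend to this case. The $s$-channel part of (\ref{Kpi}) still obeys a variational principle when the strange scalars lie above $m_K+m_\pi$. The $t$-channel part, however, contains the product of a scalar's couplings to the kaon and to the pion. This product is a square only when the masses are equal.

\subsection*{4. Comparison to Earlier Determinations}

By (\ref{iso}), annihilation contributes $3R/16\pi m_\pi$ to $a_0^{I=0}$. For $m_\pi=139.6$ MeV and $f_\pi=92.2$ MeV our bound is
\begin{equation}\label{num}
a_0^{I=0}({\rm annihilation})\ \ge\ 0.137\,\chi^3\,m_\pi^{-1}=0.19\,\chi^3\ {\rm fm}.
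\end{equation}

Li {\it et al.} \cite{LGBS} found a gluon annihilation term of $-0.076f$ fm, which is $0.20$ fm at their fitted $f=-2.573$. This is close to $0.19$ fm, the value of our nonresonant term at lowest order in the quark mass. The sign they anticipated, and approximately the size they fitted, thus follow from (\ref{H}) without an explicit hybrid state. The agreement should not be pressed, because they also added $0.17$ fm from Breit--Wigner tails. In (\ref{exact}) the remaining scalar contribution is suppressed by $m_\pi^2$.

The one-loop value of the annihilation contraction is $0.148(7)\,m_\pi^{-1}$ \cite{AGMS}. The covariant ladder model of \cite{six} gives $m_\pi a_0^{I=0}=0.170$ and $m_\pi a_0^{I=2}=-0.045$, so that $a_0^{I=0}+\frac12a_0^{I=2}\approx0.148\,m_\pi^{-1}$. Both lie about ten percent above (\ref{num}) at $\chi=1$. The dispersive values $0.220(5)$ and $-0.0444(10)$ \cite{CGL} give $0.198\,m_\pi^{-1}$ for the same combination. They include pion rescattering, which is of higher order in $1/N$. None of these three determinations uses an instantaneous kernel, so they are not tests of the proof. They do suggest that the inequality may hold more widely.

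\subsection*{5. Conclusion and Open Questions}

We have shown that the attraction from valence annihilation is an exact property of the quark models (\ref{H}) at leading order in $1/N$. It holds for all nonnegative kernels and all degenerate quark masses, as long as the scalar mesons lie above threshold. The amplitude is the sum of squares (\ref{B}) plus nonnegative resonance terms, and it is at least $\chi^3$ times its current-algebra value.

The proof uses only the form (\ref{e}) of the energy. Large-$N$ QCD in two dimensions has this form in axial gauge, with $K=0$ and $J\propto(p-p')^{-2}$ \cite{BarsGreen}. With the same regulators, (\ref{exact}) and the sign of $R$ therefore hold in that gauge theory as well.

Our results concern threshold. We have not treated the energy dependence or the P-waves studied in \cite{LGBS}, and the bound does not compete in precision with dispersive values of the physical scattering lengths. The sign of $R$ for $K\pi$ at general $m_s$ and $m$ remains open.

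The main open question is whether $R\ge0$ holds in four-dimensional large-$N$ QCD when no scalar lies below threshold. With dynamical gluons, $c$, $x$ and $y$ become noncommuting operators, and (\ref{two}) cannot be used as it stands. If the inequality survives, it would bound from below the subtraction constant left free in \cite{BG}. It could be tested by extending the recent large-$N$ lattice calculation of the interchange contraction \cite{TEK} to the annihilation contraction.

\end{document}
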